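\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Roots}{\mathcal{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The BEL-rank of finite semifields is unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BEL-rank of a semifield of order $q^n$ is the least $r$ for which the
construction of Ball, Ebert and Lavrauw produces it from a Desarguesian spread
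of $\FF_q^{rn}$. Equivalently, it is the least number of multiplications in
$\FF_{q^n}$ that express its product when linear maps are free. We show that the
BEL-rank is unbounded, even if a semifield may be replaced by any member of its
Knuth orbit. For every prime power $q$ and every $d\ge 2$ there is a semifield of
order $q^{d^2}$ all of whose Knuth derivatives have BEL-rank exactly $d$. This
follows from an exact computation for cyclic semifields. We also show that in
characteristic two the trivial upper bound $n$ is attained up to an additive
constant $2$ in every odd dimension.
\end{abstract}

\maketitle

\section{Introduction}

Ball, Ebert and Lavrauw \cite{BEL} showed that every semifield of dimension $n$
over $\FF_q$ can be built from a Desarguesian spread of $\FF_q^{rn}$ and two
subspaces, for some $r\le n$. Lavrauw and Sheekey \cite{LS17} called the least
possible $r$ the \emph{BEL-rank}. They proved that it is an isotopy invariant,
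and that it is the least $r$ for which some isotope has a multiplication
\[
x*y=f_1(x)g_1(y)+\dots+f_r(x)g_r(y)
\]
on $\FF_{q^n}$, with linear maps $f_i,g_i$. Fields have BEL-rank $1$, and Albert's
generalized twisted fields have BEL-rank $2$.

If the BEL-rank were bounded, at least after a Knuth operation, then all finite
semifields would come from linear sets in projective spaces of bounded dimension
over $\FF_{q^n}$. The largest known families are consistent with such a bound.
We prove that there is none. The Knuth orbit of a semifield consists of three
pairs of opposite semifields, and opposite semifields have equal BEL-rank, so
each orbit has \emph{three BEL-ranks}. Definitions are given in
Sections~\ref{sec_2} and~\ref{sec_3}.

\begin{theorem}\label{thm_main}
Let $q$ be a prime power.
\begin{enumerate}
\item Let $2\le d\le s$. The three BEL-ranks of a cyclic semifield of order
$q^{ds}$ and type $(d,s)$ over $\FF_q$ are
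\[
d,\qquad d,\qquad s-\lfloor s/d\rfloor+1 .
\]
\item For every $d\ge2$ there is a semifield of order $q^{d^2}$ such that every
member of its Knuth orbit has BEL-rank exactly $d$.
\item For every even $n\ge4$ there is a semifield of order $q^n$ with BEL-rank
$\lceil n/4\rceil+1$.
\item For every odd $n\ge3$ there is a semifield of order $2^n$ with BEL-rank at
least $n-2$.
\end{enumerate}
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item Parts (2) and (3) show that the BEL-rank can grow like $\sqrt n$ on a whole
Knuth orbit, and linearly in $n$ for a single semifield, in every characteristic.
\item The BEL-rank never exceeds $n$. So part (4) determines its maximum to within
$2$ for the orders $2^n$ with $n$ odd.
\item The values in (1)--(3) stay the same if the maps $f_i,g_i$ and the
isotopisms are only required to be additive (Remark~\ref{rem_additive}).
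\item The semifields themselves are classical. What we add is the computation of
their BEL-ranks.
\item We do not determine how large the \emph{smallest} of the three BEL-ranks can
be. Part (2) gives $\sqrt n$, and we do not know whether linear growth is possible.
\end{itemize}

The closest earlier work is \cite{LS17}. It contains the description of the
BEL-rank as a minimum of matrix ranks, of which Lemma~\ref{lem_slice} is a
restatement. It also gives upper bounds in terms of the nuclei, and computed
values for the known semifields of small order. The case $r=2$ concerns pairs of
disjoint linear sets on a projective line, and has been studied in
\cite{LS16,SVV,ZZ}. To our knowledge, no lower bound tending to infinity with $n$
has been proved before.

Counting gives no such bound, since the known superpolynomial families have
Knuth derivatives of very small BEL-rank. Kantor's commutative presemifields
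\cite{Kantor}, which come from the spreads of Kantor and Williams \cite{KW}, have
the shape $xy+x^2A(y)^2+A(x)^2y^2$ with $A$ additive. Their BEL-rank is at most
$3$. The recent semifields of K\"olsch, Santonastaso and Zhou \cite{KSZ} are
two-dimensional over a nucleus, so their BEL-rank is at most $2$.

Cyclic semifields go back to Petit \cite{Petit} and to Jha and Johnson \cite{JJ}.
We use their description by skew polynomials and matrix algebras, as in
\cite{LS13,Sheekey}. Sheekey \cite{Sheekey} bounds the rank of a skew polynomial
modulo a central polynomial in terms of its degree, and Lemma~\ref{lem_minor} is
in the same spirit. Here the estimate is needed after extending scalars, when the
skew polynomial ring is no longer a domain.

Section~\ref{sec_2} expresses the BEL-rank through the slices of a trilinear form.
Section~\ref{sec_3} describes cyclic semifields over an algebraically closed
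field. Section~\ref{sec_4} contains the rank estimates, and Section~\ref{sec_5}
proves the theorem.

\section{Preliminaries}\label{sec_2}

Let $\KK=\FF_q$ and $\FF=\FF_{q^n}$, and let $\Omega$ be an algebraic closure of
$\FF$. Unadorned tensor products are over $\KK$.

\subsection{Semifields and their Knuth orbits}

A \textbf{presemifield} of dimension $n$ over $\KK$ is a $\KK$-bilinear map
$*:U\times V\to W$ between $n$-dimensional spaces such that $u*v\ne0$ whenever
$u,v\ne0$. Two presemifields are \textbf{isotopic} if they differ by linear
bijections of the three spaces. Every presemifield is isotopic to a
\textbf{semifield}, that is, to one with $U=V=W$ and an identity element
\cite{Knuth}.

Put $V_1=U$, $V_2=V$, $V_3=W^*$, and
\[
T:V_1\times V_2\times V_3\to\KK,\qquad T(u,v,\mu)=\mu(u*v).
\]
For each ordering $(i,j,k)$ of $\{1,2,3\}$, the form $T$ defines a presemifield
$V_j\times V_k\to V_i^*$. These six presemifields make up the \textbf{Knuth orbit}
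\cite{Knuth}.

\subsection{The BEL-rank}

We take the algebraic description from \cite{LS17} as our definition.

\begin{definition}
The \textbf{BEL-rank} of $*:U\times V\to W$ is the least $r$ for which there are a
$\KK$-linear bijection $h:W\to\FF$ and $\KK$-linear maps $f_l:U\to\FF$,
$g_l:V\to\FF$ such that
\[
h(u*v)=\sum_{l=1}^r f_l(u)\,g_l(v)\qquad\text{for all }u\in U,\ v\in V .
\]
\end{definition}

This number is an isotopy invariant, and it does not change when the two
arguments are exchanged. We write $b_i$ for the BEL-rank of
$V_j\times V_k\to V_i^*$. The numbers $b_1,b_2,b_3$ are the three BEL-ranks of
the orbit.

Extend $T$, and all $\KK$-linear forms, linearly to $\FF$ and to $\Omega$. For
$v\in V_i\otimes\Omega$, let $\rk(v)$ be the rank of the bilinear form obtained by
inserting $v$ in the $i$-th argument of $T$. We call $v\in V_i\otimes\FF$
\textbf{generating} if $\lambda(v)\ne0$ for every nonzero $\lambda\in V_i^*$.

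\begin{lemma}\label{lem_slice}
We have $b_i=\min\{\rk(v) : v\in V_i\otimes\FF \text{ is generating}\}$.
\end{lemma}
\begin{proof}
The $\KK$-linear maps $h:V_i^*\to\FF$ are the maps $\lambda\mapsto\lambda(v)$ with
$v\in V_i\otimes\FF$. Such a map is bijective exactly when $v$ is generating.
Composing it with the product $V_j\times V_k\to V_i^*$ gives the form obtained by
inserting $v$ in $T$. Choose $\KK$-bases of $V_j$ and $V_k$. This form is a sum of
$r$ products of $\KK$-linear maps into $\FF$ if and only if its matrix is a sum of
$r$ matrices over $\FF$ of rank at most one. That holds if and only if
$\rk(v)\le r$.
\end{proof}

In particular $b_i\le n$. The next lemma supplies generating vectors.

\begin{lemma}\label{lem_cover}
Let $P$ be an $\FF$-subspace of $V_i\otimes\FF$ on which no nonzero
$\lambda\in V_i^*$ vanishes identically. Then $P$ contains a generating vector.
\end{lemma}
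\begin{proof}
Each of the $q^n-1$ nonzero forms $\lambda$ vanishes on exactly $|P|/q^n$ vectors
of $P$. Together they therefore vanish on fewer than $|P|$ vectors.
\end{proof}

\section{Cyclic semifields}\label{sec_3}

Fix $2\le d\le s$ and put $n=ds$. Let $\EE=\FF_{q^d}\subseteq\FF$, and let
$\sigma:a\mapsto a^q$ be the generator of its Galois group over $\KK$. Let
$R=\EE[X;\sigma]$ be the skew polynomial ring, in which $Xa=\sigma(a)X$. The
element $t=X^d$ is central, and $R$ is a free $\KK[t]$-module of rank $d^2$. We
write $R_{<s}$ for the $n$-dimensional $\KK$-space of elements of degree less than
$s$ in $X$.

\subsection{A matrix model}

Let $\varepsilon_0,\dots,\varepsilon_{d-1}$ be the standard basis of
$\Omega[t]^d$, and let $E_{ij}$, $0\le i,j<d$, be the matrix units. Define a
homomorphism of $\Omega$-algebras $\Psi:R\otimes\Omega\to\Mat_d(\Omega[t])$ by
\begin{gather*}
\Psi(a\otimes 1)=\diag\bigl(a,\sigma^{-1}(a),\dots,\sigma^{-(d-1)}(a)\bigr)
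\qquad(a\in\EE),\\
\Psi(X)\varepsilon_j=\varepsilon_{j+1}\quad(j<d-1),\qquad
\Psi(X)\varepsilon_{d-1}=t\varepsilon_0 .
\end{gather*}
These matrices satisfy the relation $Xa=\sigma(a)X$, and $\Psi(X^d)=tI$.

By the linear independence of the automorphisms of $\EE$, the map $\Psi$
identifies $\EE\otimes\EE$ with the diagonal matrices over $\EE$. Let
$e_i\in\EE\otimes\EE$ be the preimage of $E_{ii}$. The elements $e_iX^k$, with
$0\le i<d$ and $k\ge0$, form a basis of $R\otimes\FF$ over $\FF$. We have
\begin{equation}\label{eq_units}
\Psi(e_iX^k)=t^{(k+j-i)/d}E_{ij},\qquad\text{where }0\le j<d,\quad
j\equiv i-k\pmod d .
\end{equation}
In particular $\Psi$ is injective.

For $\alpha\in\Omega^\times$, let $\Psi_\alpha$ be $\Psi$ followed by the
substitution $t=\alpha$. By \eqref{eq_units} we have the following fact.

\begin{lemma}\label{lem_onto}
The $d^2$ matrices $\Psi_\alpha(e_iX^k)$, $0\le i,k<d$, are nonzero multiples of
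the $d^2$ matrix units. Hence $\Psi_\alpha$ maps $R_{<s}\otimes\Omega$ onto
$\Mat_d(\Omega)$, and it induces an isomorphism
$(R\otimes\Omega)/(t-\alpha)\cong\Mat_d(\Omega)$.
\end{lemma}

\subsection{The multiplication}

Let $F\in\KK[t]$ be monic and irreducible of degree $s$, and put
$\LL=\KK[t]/(F)$. The set $\Roots$ of roots of $F$ consists of $s$ distinct
nonzero elements of $\FF$.

By Lemma~\ref{lem_onto}, the $\LL$-algebra $R/RF$ becomes $\Mat_d(\Omega)$ after
extending scalars from $\LL$ to $\Omega$. It is therefore central simple, and by
Wedderburn's theorems it is isomorphic to $\Mat_d(\LL)$. Let $M\cong\LL^d$ be its
simple left module. Then
\begin{equation}\label{eq_split}
M\otimes\Omega=\bigoplus_{\alpha\in\Roots}M_\alpha ,
\end{equation}
where $M_\alpha\cong\Omega^d$ and $R\otimes\Omega$ acts on $M_\alpha$ through
$\Psi_\alpha$.

\begin{lemma}
The map $R_{<s}\times M\to M$, $(a,m)\mapsto am$, is a presemifield of dimension
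$n$ over $\KK$.
\end{lemma}
\begin{proof}
The module $M$ has dimension $ds$ over $\KK$, hence dimension $s$ over $\EE$.
Suppose that $am=0$ with $a,m\ne0$. Since $M$ is simple, $M=Rm$ is a quotient of
$R/Ra$. But $R/Ra$ has dimension $\deg a<s$ over $\EE$, a contradiction.
\end{proof}

We call a semifield isotopic to this presemifield a \textbf{cyclic semifield of
type $(d,s)$} over $\KK$. The annihilator of a nonzero $m\in M$ is $Rf$ for an
irreducible $f\in R$ of degree $s$. So this is Petit's multiplication modulo
$Rf$; see \cite{LS13,Sheekey}. In the notation of Section~\ref{sec_2},
\[
V_1=R_{<s},\qquad V_2=M,\qquad V_3=M^*,\qquad T(a,m,\mu)=\mu(am).
\]
By \eqref{eq_split},
\begin{equation}\label{eq_rank}
\rk(v)=\sum_{\alpha\in\Roots}\operatorname{rank}\Psi_\alpha(v)
\qquad\text{for }v\in V_1\otimes\Omega .
\end{equation}

\section{Further lemmas}\label{sec_4}

We keep the notation of Section~\ref{sec_3} and put $\ell=\lfloor s/d\rfloor\ge1$.

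\subsection{Lower bounds for the rank}

\begin{lemma}\label{lem_minor}
Let $v\in V_1\otimes\Omega$ be nonzero, and let $\rho\ge1$ be the rank of
$\Psi(v)$ over $\Omega(t)$. Then
\[
\rk(v)\ge\rho\Bigl(s-\frac{s-1}{d}\Bigr)\ge\rho\,\frac{s+1}{2}.
\]
\end{lemma}
\begin{proof}
Choose a $\rho\times\rho$ submatrix $B(t)$ of $\Psi(v)$ with determinant
$\Delta(t)\ne0$. Let $I$ and $J$ be its sets of row and column indices, and put
$c=\sum_{j\in J}j-\sum_{i\in I}i$.

By \eqref{eq_units}, a monomial $t^e$ can occur in the $(i,j)$ entry of $\Psi(v)$
only if $0\le de-(j-i)\le s-1$. Expanding the determinant, we see that $t^e$ can
occur in $\Delta$ only if
\[
0\le de-c\le\rho(s-1).
\]
So the largest and the smallest exponent in $\Delta$ differ by at most
$\rho(s-1)/d$. Hence $\Delta$ has at most $\rho(s-1)/d$ nonzero roots, counted
with multiplicity.

Let $\rho_\alpha$ be the rank of $B(\alpha)$. After row operations with
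coefficients in $\Omega$, there are $\rho-\rho_\alpha$ rows of $B(t)$ divisible by
$t-\alpha$. Thus $(t-\alpha)^{\rho-\rho_\alpha}$ divides $\Delta$, and
\[
\sum_{\alpha\in\Roots}(\rho-\rho_\alpha)\le\frac{\rho(s-1)}{d}.
\]
By \eqref{eq_rank} we have $\rk(v)\ge\sum_\alpha\rho_\alpha$, which gives the first
inequality. The second follows from $d\ge2$.
\end{proof}

\begin{lemma}\label{lem_zeros}
If $v\in V_1\otimes\FF$ is generating, then $\Psi_\alpha(v)=0$ for at most
$\ell-1$ elements $\alpha\in\Roots$.
\end{lemma}
\begin{proof}
Write
\[
v=\sum_{0\le i,k<d}c_{ik}(t)\,e_iX^k,\qquad c_{ik}\in\FF[t].
\]
The coefficient of $X^{d-1}$ in $v$ is a nonzero element of $\EE\otimes\FF$.
Otherwise a nonzero $\KK$-linear form on $R_{<s}$ that depends only on this
coefficient would vanish at $v$. Hence $c_{i,d-1}\ne0$ for some $i$. Since $v$ has
degree less than $s$ in $X$,
\[
d\deg c_{i,d-1}+d-1\le s-1,\qquad\text{that is,}\qquad
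\deg c_{i,d-1}\le\ell-1 .
\]
By Lemma~\ref{lem_onto}, the equation $\Psi_\alpha(v)=0$ forces
$c_{i,d-1}(\alpha)=0$.
\end{proof}

\subsection{A generating vector of small rank}

\begin{lemma}\label{lem_small}
There is a generating vector $v\in V_1\otimes\FF$ with $\rk(v)\le s-\ell+1$.
\end{lemma}
\begin{proof}
Fix $\alpha\in\Roots$ and put $\alpha_j=\alpha^{q^{dj}}$. This sequence is periodic
with least period $s/\gcd(s,d)\ge\ell$, and we extend it to all integers $j$. Any
$\ell$ consecutive terms are distinct. Put
\[
g_i(t)=\prod_{j=i}^{i+\ell-2}(t-\alpha_j),
\]
where the empty product is $1$. We have $g_i(\alpha_{i-1})\ne0$, and
$g_i(\alpha_{i'-1})=0$ for $0\le i<i'\le\ell-1$. Hence $g_0,\dots,g_{\ell-1}$ are
linearly independent, and they span the polynomials of degree less than $\ell$.

Put $N=s-1-d(\ell-1)$, so that $N\ge d-1$. Let $P\subseteq V_1\otimes\FF$ be the
$\FF$-span of the elements
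\[
g_0(t)\,e_0X^k,\qquad 0\le k\le N .
\]
For $v\in P$, only the row of $\Psi(v)$ with index $0$ can be nonzero, and that
row vanishes at the $\ell-1$ roots of $g_0$. These roots lie in $\Roots$, so
\eqref{eq_rank} gives $\rk(v)\le s-\ell+1$.

By Lemma~\ref{lem_cover}, it remains to show that a form $\lambda\in V_1^*$
vanishing on $P$ is zero. Let $\phi$ be the automorphism of $R\otimes\FF$ that
raises the second tensor factor to the $q$-th power. The kernel of $\lambda$ in
$V_1\otimes\FF$ is $\phi$-invariant.

The map $\phi^d$ fixes $e_0\in\EE\otimes\EE$ and sends $g_i$ to $g_{i+1}$. So
$\lambda$ vanishes on $g_i(t)e_0X^k$ for all $i\ge0$ and $0\le k\le N$. Hence it
vanishes on $t^je_0X^k=e_0X^{dj+k}$ for $0\le j<\ell$ and $0\le k\le N$. As
$N\ge d-1$, the exponents $dj+k$ cover $0,\dots,s-1$.

Finally, $\phi$ permutes the primitive idempotents $e_i$ transitively. Indeed, the
sum over an orbit is a nonzero idempotent in the field $\EE\otimes1$, so it equals
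$1$. Thus $\lambda$ vanishes on the whole basis $e_iX^k$, $0\le i<d$, $0\le k<s$,
and $\lambda=0$.
\end{proof}

\section{The BEL-ranks}\label{sec_5}

\subsection{Cyclic semifields}

\begin{proposition}\label{prop_23}
For a cyclic semifield of type $(d,s)$ we have $b_2=b_3=d$.
\end{proposition}
\begin{proof}
Let $v\in M\otimes\Omega$ be nonzero, and choose $\alpha$ such that its component
$v_\alpha$ in \eqref{eq_split} is nonzero. Then $\rk(v)$ is the dimension of
$(R_{<s}\otimes\Omega)v$. By Lemma~\ref{lem_onto}, the projection of this space to
$M_\alpha$ is $\Mat_d(\Omega)v_\alpha=M_\alpha$. Hence $\rk(v)\ge d$.

Likewise, a nonzero $\mu\in M^*\otimes\Omega$ has nonzero restriction to some
$M_\alpha$. The restrictions to $M_\alpha$ of the forms $\mu\circ a$, with
$a\in R_{<s}\otimes\Omega$, then fill the dual of $M_\alpha$. So $\rk(\mu)\ge d$.
By Lemma~\ref{lem_slice}, $b_2,b_3\ge d$.

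The upper bound is the bound by the dimension over a nucleus from \cite{LS17},
and we recall the argument. Embed $\LL$ in $\FF$, so that $[\FF:\LL]=d$. Choose an
$\LL$-linear bijection $h:M\to\FF$ and an $\LL$-basis $m_1,\dots,m_d$ of $M$, with
coordinate functions $\lambda_l:M\to\LL$. Since $R$ acts $\LL$-linearly on $M$,
\[
h(am)=\sum_{l=1}^d h(am_l)\,\lambda_l(m).
\]
Thus $b_3\le d$. The space $M^*$ also has dimension $d$ over $\LL$, and the maps
$\mu\mapsto\mu\circ a$ are $\LL$-linear. The same argument gives $b_2\le d$.
\end{proof}

\begin{proposition}\label{prop_1}
For a cyclic semifield of type $(d,s)$ we have $b_1=s-\lfloor s/d\rfloor+1$.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem_slice} and~\ref{lem_small} give $b_1\le s-\ell+1$. Conversely, let
$v\in V_1\otimes\FF$ be generating. By Lemma~\ref{lem_zeros}, at least $s-\ell+1$
terms of the sum \eqref{eq_rank} are nonzero. So $\rk(v)\ge s-\ell+1$.
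\end{proof}

\begin{remark}\label{rem_additive}
One may define the BEL-rank with additive maps, that is, over the prime field
$\FF_p$. This cannot increase it, and for cyclic semifields it does not decrease
it.

To see this, replace $T$ by $\Tr_{\KK/\FF_p}\circ\,T$. After extending scalars
from $\FF_p$ to $\FF$, this form is the direct sum of the conjugates of $T$, one
for each embedding $\KK\to\FF$. The rank of a vector is the sum of the ranks of
its components. If a generating vector has only one nonzero component, then the
corresponding bijection $h$ is semilinear over $\KK$. Composing with an
automorphism of $\FF$ brings us back to the $\KK$-linear case.

Now suppose that there are at least two nonzero components. In directions $2$ and
$3$ the rank is then at least $2d$, by the proof of Proposition~\ref{prop_23}. In
direction $1$ it is at least $s+1$, by Lemma~\ref{lem_minor}. Both bounds exceed
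the values found above.
\end{remark}

\subsection{Knuth's binary semifields}

Let $n\ge3$ be odd, let $\FF=\FF_{2^n}$, and let $\Tr:\FF\to\FF_2$ be the trace.
Consider
\[
x*y=xy^2+\Tr(x)\,y+\Tr(xy).
\]
This is the symplectic member of the Knuth orbit of Knuth's binary semifield
\cite{Knuth2,Kantor}.

\begin{proposition}\label{prop_knuth}
The product $*$ is a presemifield of BEL-rank at least $n-2$.
\end{proposition}
\begin{proof}
We include the standard proof that there are no zero divisors. Suppose that
$x*y=0$ with $z=xy\ne0$. Multiplying by $x$ gives
\[
z^2+\Tr(x)z+x\Tr(z)=0 .
\]
Taking traces gives $\Tr(z)=0$, and then $z=\Tr(x)=1$. This contradicts
$\Tr(1)=1$.

Now let $h(w)=\sum_{i=0}^{n-1}c_iw^{2^i}$ be any additive bijection of $\FF$. Then
$h(1)\ne0$. With indices taken modulo $n$,
\[
h(x*y)=\sum_i c_i\,x^{2^i}y^{2^{i+1}}+h(1)\sum_i x^{2^i}y^{2^i}+\Tr(x)\,h(y).
\]
The maps $x\mapsto x^{2^i}$ form an $\FF$-basis of $\Hom_{\FF_2}(\FF,\FF)$. So the
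least number of products needed to write $h(x*y)$ is the rank of its coefficient
matrix in this basis.

Consider the matrix of the first two sums, and delete its last row and its last
column. What remains is upper triangular, with all diagonal entries equal to
$h(1)$. So that matrix has rank at least $n-1$. The term $\Tr(x)h(y)$ changes the
rank by at most one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

Part (1) is Propositions~\ref{prop_23} and~\ref{prop_1}. Cyclic semifields of type
$(d,s)$ exist for all $q$ and all $2\le d\le s$, because $\KK[t]$ contains
irreducible polynomials of every degree.

Taking $s=d$ gives $b_1=b_2=b_3=d$, which is part (2). Taking $d=2$ and $s=n/2$
gives $b_1=\lceil n/4\rceil+1$, which is part (3). Part (4) is
Proposition~\ref{prop_knuth}. \qed

\end{document}
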